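\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.25in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Vo}{V^{\circ}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\eps}{\varepsilon}
\newcommand{\La}{\Lambda}
\newcommand{\De}{\Delta}
\newcommand{\Ga}{\Gamma}
\DeclareMathOperator{\ch}{in}
\DeclareMathOperator{\roo}{root}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Spec}{Spec}

\title{Counting multitype trees in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bernardi and Morales found the generating function of multitype Cayley trees counted by indegrees. We extend their formula to simplicial trees and forests of arbitrary dimension. The generating function is a product of irreducible polynomials, each of which counts forests on the set of types. We then consider undirected trees in complexes that are shifted within each type. We prove a product lower bound for their enumerator and determine exactly when it is an equality. The equality case contains the formulas of Kalai and Adin and the vertex-weighted formulas for shifted and for color-shifted complexes. It also gives new enumerations, and the joint law of the numbers of faces of each type in a determinantal hypertree.
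\end{abstract}

\maketitle

\section{Introduction}

One form of Cayley's formula counts the rooted forests on $[n]=\{1,\dots,n\}$ by their number of roots and by the number $\ch(i)$ of children of each vertex:
\begin{equation}\label{eq:cayley}
\sum_{F} z^{\roo(F)}x_1^{\ch(1)}\cdots x_n^{\ch(n)}=z\,(z+x_1+\cdots+x_n)^{n-1}.
\end{equation}
Two extensions of this identity are the starting point of this paper. In the first, due to Bernardi and Morales~\cite[Theorem~2 and Corollary~3]{BM}, the vertices come in $d$ types and one records how many children of each type every vertex has. The answer is a product of linear forms and of one polynomial that counts forests on the set of types. In the second, due to Kalai~\cite{Kalai}, edges are replaced by $k$-dimensional faces. If $T$ runs over the $k$-dimensional hypertrees on $[n]$, then
\begin{equation}\label{eq:kalai}
\sum_T |H_{k-1}(T;\ZZ)|^2\,x_1^{\deg(1)}\cdots x_n^{\deg(n)}
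=(x_1\cdots x_n)^{\binom{n-2}{k-1}}(x_1+\cdots+x_n)^{\binom{n-2}{k}}.
\end{equation}

We carry out both extensions at once. Our main result, Theorem~\ref{thm:main}, gives the generating function of $k$-dimensional directed forests on a multitype vertex set, counted by the number of children of each type of each vertex, and factors it into irreducibles. Its case $k=1$ is the formula of Bernardi and Morales. Theorem~\ref{thm:shifted} deals with undirected trees, where the vertices of a type need not be interchangeable and it is enough that they be ordered. Section~\ref{sec:applications} derives explicit formulas from it. In Section~\ref{sec:compositions} we allow arbitrary weights inside each type.

In dimension one, the results of~\cite{BM} include those of Knuth and of Bousquet-M\'elou and Chapuy on embedded trees; see~\cite{DMD} for a recent probabilistic treatment of such enumerations. A related factorization, for compositions of weighted digraphs, is due to Kelmans, Pak and Postnikov~\cite{KPP}. In higher dimension, product formulas are known for complete colorful complexes (Adin~\cite{Adin}, and Aalipour, Duval, Kook, Lee and Martin~\cite{ADKLM} with vertex weights), for shifted complexes (Duval, Klivans and Martin~\cite{DKM}), for matroid complexes (Kook and Lee~\cite{KL}), and for color-shifted complexes (Duval, Kook, Lee and Martin~\cite{DKLM}). The colorful, shifted and color-shifted formulas with vertex weights are all special cases of Theorem~\ref{thm:shifted}. We do not recover the matroid formula, nor the finer weighting of~\cite{DKM} in which the weight of a vertex depends on its position in a face. Directed forests in higher dimension were introduced by Bernardi and Klivans~\cite{BK}. The small complexes on the set of types that appear below have a counterpart in the work of Murai and Raicu~\cite{MR} on Betti numbers of symmetric monomial ideals.

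The proofs in~\cite{BM} move edges between vertices of the same type. Ours use a change of basis, which is easiest to see with a single type, where the computation is classical. For a finite ordered set $U$, let $\La(U)=\bigoplus_j\La^j(U)$ be the exterior algebra over $\ZZ$ generated by $U$; we extend scalars when needed. A subset of $U$ is identified with the product of its elements in increasing order. The \emph{boundary map} $\partial$ is defined by $\partial v=1$ for $v\in U$ and
\[
\partial(a\wedge a')=\partial a\wedge a'+(-1)^{\deg a}\,a\wedge\partial a'.
\]
Take $U=\{v_1,\dots,v_n\}$, $\omega=\sum_i x_iv_i$ and $X=\sum_i x_i$. By Lemma~\ref{lem:det} below, the $k$-dimensional directed forests on $U$ are counted by the determinant of the operator $L(a)=za+\partial(\omega\wedge a)$ on $\La^k(U)$. Put $b_i=v_i-v_1$ for $i\geq2$, so that $\partial b_i=0$ and $\omega=Xv_1+\sum_{i\ge2}x_ib_i$. If $b$ is a product of $k$ of the $b_i$, and $b'$ a product of $k-1$ of them, then
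\[
L(b)=(z+X)\,b,\qquad L(v_1\wedge b')=z\,v_1\wedge b'-\sum_{i\geq 2}x_i\,b_i\wedge b'.
\]
So $L$ is triangular and $\det L=z^{\binom{n-1}{k-1}}(z+X)^{\binom{n-1}{k}}$, which is~\eqref{eq:cayley} for $k=1$. With several types, the same device makes $L$ block triangular, and each block is again a forest determinant.

\section{The generating function of multitype forests}\label{sec:forests}

Let $U$ be a finite set and $j\geq0$. Choose a collection $R$ of $j$-subsets of $U$, called \emph{roots}, and assign to every other $j$-subset $\rho$ a \emph{parent} $\varphi(\rho)\in U\setminus\rho$. Let $\eps(\varphi)$ be the determinant of the endomorphism of $\La^j(U)$ given by
\[
\rho\mapsto\rho\quad(\rho\in R),\qquad
\rho\mapsto\partial(\varphi(\rho)\wedge\rho)\quad(\rho\notin R).
\]
We call $\varphi$ a \emph{directed forest of dimension $j$} on $U$ if $\eps(\varphi)\neq0$. Its \emph{faces} are the sets $\rho\cup\{\varphi(\rho)\}$, which are then distinct. For $j=1$ we have $\partial(v\wedge\rho)=\rho-v$, so $\eps(\varphi)$ is $0$ if $\varphi$ has a cycle and $1$ otherwise. Directed forests of dimension one are therefore ordinary rooted forests, each with weight~$1$.

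In the language of~\cite{BK}, a directed forest is a rooted forest $(F,R)$ with a fitting orientation, where $F$ is the set of faces. The number $|\eps(\varphi)|$ is the order of the homology group $H_{j-1}(F,R)$. The sum of $\eps(\varphi)$ over all $\varphi$ with given $(F,R)$ is $|H_{j-1}(F,R)|^2$, as one sees by expanding the minor of $\partial$ with columns $F$ and non-root rows.

Now fix $k\geq1$ and positive integers $n_1,\dots,n_d$ with sum $n$. Let $V=V_1\cup\dots\cup V_d$, where $V_t=\{(t,i):i\in[n_t]\}$. The vertex $(t,i)$ has \emph{type} $t$ and \emph{label} $i$. The \emph{type} of a subset of $V$ is the vector $\al\in\NN^d$ that counts its vertices of each type, and $|\al|=\sum_t\al_t$. Subsets of size $k$ are called \emph{ridges}. For $\be\in\NN^d$ and $S\subseteq[d]$, we write $\be+S$ for the sum of $\be$ and the indicator vector of $S$, and we put
\[
m_\be=\prod_{t\in[d]}\binom{n_t-1}{\be_t}.
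\]
For a directed forest of dimension $k$ on $V$, let $\roo_\al$ be the number of roots of type $\al$, and let $\ch_\al(t,i)$ be the number of ridges of type $\al$ whose parent is $(t,i)$.

\begin{theorem}\label{thm:main}
Put $y_{\al,t}=\sum_{i\in[n_t]}x_{\al,t,i}$. Summing over the directed forests $\varphi$ of dimension $k$ on $V$, we have
\begin{equation}\label{eq:main}
\sum_{\varphi}\eps(\varphi)\prod_\al z_\al^{\roo_\al}\prod_{\al,t,i}x_{\al,t,i}^{\ch_\al(t,i)}
=\prod_{\be}\Ga_\be^{\,m_\be}.
\end{equation}
The product is over the $\be\in\NN^d$ with $k-d\leq|\be|\leq k$ and $\be_t<n_t$ for all $t$, and
\[
\Ga_\be=\sum_{\psi}\eps(\psi)\prod_{S\text{ root of }\psi}z_{\be+S}\prod_{S\text{ non-root of }\psi}y_{\be+S,\psi(S)},
\]
where $\psi$ runs over the directed forests of dimension $k-|\be|$ on $[d]$. Every $\Ga_\be$ is irreducible over $\CC$.
\end{theorem}

\noindent\textbf{Remark.} By Lemma~\ref{lem:det}, $\Ga_\be$ is a determinant of size $\binom{d}{k-|\be|}$, whatever the $n_t$ are. The right side of~\eqref{eq:main} depends on the variables $x_{\al,t,i}$ only through the sums $y_{\al,t}$, so the symmetry on which~\cite{BM} is based holds in every dimension. The signs on the left side disappear under the specialization $x_{\al,t,i}=w_{\al+\{t\}}\,x_{t,i}$. The monomial of $\varphi$ then depends only on $(F,R)$, and each rooted forest is counted $|H_{k-1}(F,R)|^2$ times.

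\medskip

For $k=1$, the type of a ridge is just an element $s\in[d]$. The unit vector $\be$ in direction $s$ contributes $(z_s+\sum_ty_{s,t})^{n_s-1}$, and $\be=0$ contributes the generating function of rooted forests on $[d]$. This is~\cite[Corollary~3]{BM}. The first new case is $k=d=2$. The ridges then have types $20$, $11$ and $02$, and the right side of~\eqref{eq:main} is
\begin{multline*}
z_{11}\,\bigl(z_{20}z_{11}+z_{20}\,y_{11,1}+z_{11}\,y_{20,2}\bigr)^{n_1-1}
\bigl(z_{02}z_{11}+z_{02}\,y_{11,2}+z_{11}\,y_{02,1}\bigr)^{n_2-1}\\
\times\prod_{\al\in\{20,11,02\}}(z_\al+y_{\al,1}+y_{\al,2})^{m_\al}.
\end{multline*}

There is also a version for trees. The map $\partial:\La^{j+1}(U)\to\La^j(U)$ has rank $\binom{|U|-1}{j}$, so a directed forest of dimension $j$ on $U$ has at least $\binom{|U|-1}{j-1}$ roots. We call it a \emph{directed tree} when it has exactly this many.

\begin{cor}\label{cor:trees}
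Identity~\eqref{eq:main} remains true when both $\varphi$ and $\psi$ are restricted to directed trees.
\end{cor}

\begin{proof}
By Vandermonde's identity, $\sum_\be m_\be\binom{d-1}{k-|\be|-1}=\binom{n-1}{k-1}$. Take the terms of this degree in the variables $z_\al$ on both sides of~\eqref{eq:main}.
\end{proof}

For $k=1$, the coefficient of $z_s$ in Corollary~\ref{cor:trees} is the main theorem of~\cite{BM}, for trees whose root has type $s$.

We prove Theorem~\ref{thm:main} through three lemmas. The first is the directed matrix-forest theorem of~\cite{BK}, in the form we need.

\begin{lemma}\label{lem:det}
For arbitrary weights $q(\rho)$ and $p(\rho,v)$, the determinant of the endomorphism
\[
\rho\mapsto q(\rho)\,\rho+\sum_{v\in U\setminus\rho}p(\rho,v)\,\partial(v\wedge\rho)
\]
of $\La^j(U)$ equals $\sum_\varphi\eps(\varphi)\prod_{\rho\in R}q(\rho)\prod_{\rho\notin R}p(\rho,\varphi(\rho))$, the sum being over the directed forests of dimension $j$ on $U$.
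\end{lemma}

\begin{proof}
The determinant is linear in each column. Choosing one summand in each column amounts to choosing $R$ and $\varphi$.
\end{proof}

Let $\Vo$ be the set of vertices with label at least $2$. It has $m_\be$ subsets of type $\be$. Put $e_t=(t,1)$, and $b_v=v-e_t$ for $v\in\Vo$ of type $t$. For $S\subseteq[d]$ and $B\subseteq\Vo$, let $e_S$ and $b_B$ be the corresponding ordered products. We identify $\La([d])$ with the subalgebra generated by the $e_t$. The $e_t$ and $b_v$ form a basis of $\ZZ V$, so the elements $e_S\wedge b_B$ form a $\ZZ$-basis of $\La(V)$. If $B$ has type $\be$, then $e_S\wedge b_B$ is a combination of sets of type $\be+S$. Since $\partial b_v=0$, we have
\begin{equation}\label{eq:boundary}
\partial(e_S\wedge b_B)=(\partial e_S)\wedge b_B.
\end{equation}

\begin{lemma}\label{lem:blocks}
Identity~\eqref{eq:main} holds.
\end{lemma}

\begin{proof}
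Let $\omega_\al=\sum_{t,i}x_{\al,t,i}\,(t,i)\in\La^1(V)$. By Lemma~\ref{lem:det}, the left side of~\eqref{eq:main} is the determinant of the endomorphism $L$ of $\La^k(V)$ such that
\[
L(a)=z_\al\,a+\partial(\omega_\al\wedge a)
\]
whenever $a$ is a combination of ridges of type $\al$. In the new basis,
\[
\omega_\al=\sum_{t\in[d]}y_{\al,t}\,e_t+\sum_{v\in\Vo}x_{\al,v}\,b_v.
\]
Let $B$ have type $\be$ and let $|S|=k-|B|$. Using~\eqref{eq:boundary}, we get
\[
L(e_S\wedge b_B)=L_\be(e_S)\wedge b_B+\sum_{v\in\Vo\setminus B}\pm\,x_{\be+S,v}\,(\partial e_S)\wedge b_{B\cup\{v\}},
\]
where
\begin{equation}\label{eq:Lbeta}
L_\be(e_S)=z_{\be+S}\,e_S+\sum_{t\notin S}y_{\be+S,t}\,\partial(e_t\wedge e_S).
\end{equation}
If the sets $B$ are listed by size, $L$ is therefore block triangular. The diagonal block of $B$ is $L_\be$ acting on $\La^{k-|\be|}([d])$, a space which is nonzero exactly when $k-d\le|\be|\le k$. By Lemma~\ref{lem:det} again, $\det L_\be=\Ga_\be$.
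\end{proof}

\begin{lemma}\label{lem:irreducible}
Each $\Ga_\be$ in~\eqref{eq:main} is irreducible over $\CC$.
\end{lemma}

\begin{proof}
The $y_{\al,t}$ are independent linear forms, so we may treat them as variables. To each $S\subseteq[d]$ of size $j=k-|\be|$ attach the group of variables $z_{\be+S}$ and $y_{\be+S,t}$, $t\notin S$. These groups are disjoint, and $\Ga_\be$ is nonzero and homogeneous of degree one in each of them. Suppose that $\Ga_\be=PQ$ with $P$ and $Q$ nonconstant. Both factors are homogeneous in each group, so each group occurs in exactly one factor. Any two $j$-subsets of $[d]$ are linked by a sequence of single exchanges. Hence there are $S\ne S'$ with $S\cup\{t\}=S'\cup\{t'\}$, such that the group of $S$ occurs in $P$ and that of $S'$ in $Q$.

Keep the four variables $z=z_{\be+S}$, $y=y_{\be+S,t}$, $z'=z_{\be+S'}$, $y'=y_{\be+S',t'}$. Set the other $z$-variables to $1$ and the other $y$-variables to $0$. Then $\Ga_\be$ becomes $zz'+yz'+zy'$: an assignment with at most one non-root has $\eps=1$, and the one with both $S$ and $S'$ as non-roots uses a face twice. This bilinear form has rank two. It is thus not the product of a linear form in $z,y$ and a linear form in $z',y'$, a contradiction.
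\end{proof}

Lemmas~\ref{lem:blocks} and~\ref{lem:irreducible} together prove Theorem~\ref{thm:main}.

\section{Spanning trees of multishifted complexes}\label{sec:shifted}

We now turn to undirected trees. Let $\De$ be a family of $r$-subsets of a finite set $U$, called \emph{faces}, and let $\ZZ\De\subseteq\La^r(U)$ be their span. A \emph{cycle} of $\De$ is a combination of faces killed by $\partial$, and $c(\De)$ denotes the dimension of the space of cycles. A \emph{spanning tree} of $\De$ is a maximal subfamily $T$ with no nonzero cycle, so that $|T|=|\De|-c(\De)$. (When $\De$ is a disconnected graph, this is a maximal spanning forest.) Let $h(\De)$ be the order of the torsion subgroup of $\La^{r-1}(U)/\partial(\ZZ\De)$. This is also the torsion subgroup of the reduced homology in dimension $r-2$ of the complex generated by $\De$. Given positive weights on the faces, put
\[
\tau(\De)=\sum_{T\text{ spanning tree of }\De}h(T)^2\prod_{\sigma\in T}\wt(\sigma).
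\]
For the family of all $(k+1)$-subsets, this is the sum in~\eqref{eq:kalai}. Both $\De=\emptyset$ and $\De=\{\emptyset\}$ have $\tau(\De)=1$, and $c(\{\emptyset\})=1$.

A family $\De$ of $(k+1)$-subsets of $V$ is \emph{multishifted} if, in any face, replacing a vertex by a vertex outside the face with the same type and a smaller label gives a face. We fix positive numbers $w_\al$ and $x_v=x_{t,i}$, and give a face $\sigma$ of type $\al$ the weight
\[
\wt(\sigma)=w_\al\,x_\sigma,\qquad\text{where }x_\sigma=\prod_{v\in\sigma}x_v.
\]
Thus $\tau(\De)$ records the vertex degrees and the number of faces of each type. Write $X_{t,i}=x_{t,1}+\dots+x_{t,i}$ and $X_t=X_{t,n_t}$.

Every subset of $V$ can be written uniquely as $\sigma(S,B)=\{e_t:t\in S\}\cup B$ with $S\subseteq[d]$ and $B\subseteq\Vo$. For $B\subseteq\Vo$ of type $\be$, we define a weighted family on the set of types by
\[
\De_B=\{S\subseteq[d]:\sigma(S,B)\in\De\},\qquad \wt_B(S)=w_{\be+S}\prod_{t\in S}X_t.
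\]
Let $c_B=c(\De_B)$ and $r_B=|\De_B|-c_B$. We say that $\De$ is \emph{saturated} if the following holds for every $B$: whenever $S$ has a nonzero coefficient in some cycle of $\De_B$, $t\in S$, and $v\in\Vo\setminus B$ has type $t$, replacing $e_t$ by $v$ in $\sigma(S,B)$ gives a face of $\De$.

\begin{theorem}\label{thm:shifted}
If $\De$ is multishifted, then
\begin{equation}\label{eq:shifted}
\tau(\De)\ \geq\ \prod_{B\subseteq\Vo}\Biggl(\tau(\De_B)\;x_B^{\,r_B}
\prod_{(t,i)\in B}\Bigl(\frac{X_{t,i}}{X_{t,i-1}}\Bigr)^{c_B}
\prod_{S\in\De_B}\prod_{t\in S}\frac{x_{t,1}}{X_t}\Biggr).
\end{equation}
If $\De$ is saturated, equality holds for all weights. Otherwise the inequality is strict for all weights.
\end{theorem}

\noindent\textbf{Remark.} Consider the graph made of the path $(1,2),(1,1),(2,1),(2,2)$ and a vertex $(3,1)$ joined to all four of its vertices. It is multishifted but not saturated. With unit weights, the two sides of~\eqref{eq:shifted} are $21$ and $45/4$.

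\medskip

In practice, saturation can be checked locally. The \emph{link} of a ridge $\rho$ is the set of vertices $v\notin\rho$ such that $\rho\cup\{v\}\in\De$.

\begin{cor}\label{cor:links}
Suppose that the link of every ridge $\rho$ has the form $W\setminus\rho$, where $W$ is either a union of some of the sets $V_t$, or an initial segment $\{(t,1),\dots,(t,i)\}$ of one of them. Then $\De$ is multishifted and equality holds in~\eqref{eq:shifted}.
\end{cor}

\begin{proof}
It is immediate that $\De$ is multishifted. Let $S$ occur in a cycle of $\De_B$, and let $t\in S$. The coefficient of $S\setminus\{t\}$ in the boundary of this cycle is zero, so $(S\setminus\{t\})\cup\{t'\}\in\De_B$ for some $t'\notin S$. The link of $\rho=\sigma(S\setminus\{t\},B)$ then contains both $e_t$ and $e_{t'}$. It cannot lie in a single type, so it contains $V_t\setminus\rho$. Hence $\De$ is saturated.
\end{proof}

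The proof of Theorem~\ref{thm:shifted} takes place in the space of cycles. We begin with the known dual form of the matrix-tree theorem (see~\cite{DKMflows}), and include its short proof.

\begin{lemma}\label{lem:gram}
Let $\De$ be any weighted family. Take the inner product in which the faces are orthogonal and $\langle\sigma,\sigma\rangle=1/\wt(\sigma)$. Let $G(\De)$ be the Gram determinant of a $\ZZ$-basis of the integer cycles of $\De$. Then
\[
\tau(\De)=h(\De)^2\,G(\De)\prod_{\sigma\in\De}\wt(\sigma).
\]
\end{lemma}

\begin{proof}
Let $M$ be the matrix whose columns are the basis cycles. For $T\subseteq\De$ with $|T|=|\De|-c(\De)$, let $M_T$ be the square matrix obtained by deleting the rows in $T$. The Cauchy--Binet formula gives
\[
G(\De)\prod_{\sigma\in\De}\wt(\sigma)=\sum_T(\det M_T)^2\prod_{\sigma\in T}\wt(\sigma).
\]
The cokernel of $M_T$ is $\ZZ\De/(\ZZ T+\ker\partial)\cong\partial(\ZZ\De)/\partial(\ZZ T)$. It is finite exactly when $T$ is a spanning tree. In that case $\partial(\ZZ T)$ and $\partial(\ZZ\De)$ have the same real span, and their indices in the lattice of integer points of that span are $h(T)$ and $h(\De)$. So $|\det M_T|=h(T)/h(\De)$.
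\end{proof}

From now on $\De$ is multishifted. Let $\cZ_B$ be the real space of cycles of $\De_B$, and fix a $\ZZ$-basis $\mathcal B_B$ of its integer cycles.

\begin{lemma}\label{lem:integral}
We have $h(\De)=\prod_Bh(\De_B)$. The elements $\zeta\wedge b_B$, for $B\subseteq\Vo$ and $\zeta\in\mathcal B_B$, form a $\ZZ$-basis of the integer cycles of $\De$.
\end{lemma}

\begin{proof}
Let $S\in\De_B$. The expansion of $e_S\wedge b_B$ consists of $\pm\sigma(S,B)$ and of sets obtained from it by replacing some vertices of $B$ by the first vertex of their type. These sets are faces of $\De$ with fewer vertices in $\Vo$. By triangularity, the elements $e_S\wedge b_B$ with $S\in\De_B$ form a $\ZZ$-basis of $\ZZ\De$. By~\eqref{eq:boundary}, the map $\partial:\ZZ\De\to\La^k(V)$ is then the direct sum of the maps $\partial:\ZZ\De_B\to\La^{k-|B|}([d])$. Both claims follow.
\end{proof}

\begin{lemma}\label{lem:orthogonal}
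Put $N_B=x_B^{-1}\prod_{(t,i)\in B}X_{t,i}/X_{t,i-1}$. Then $G(\De)\geq\prod_BN_B^{c_B}\,G(\De_B)$, with equality if and only if $\De$ is saturated.
\end{lemma}

\begin{proof}
\emph{An orthogonal basis.} Give $\RR V$ the inner product in which the vertices are orthogonal and $\langle v,v\rangle=1/x_v$. Define
\[
u_{t,i}=\frac1{X_{t,i}}\sum_{j\leq i}x_{t,j}\,(t,j),\qquad u_t=u_{t,n_t},\qquad g_{t,i}=(t,i)-u_{t,i-1}\quad(i\geq2).
\]
These are weighted Helmert vectors. For $a$ in the span of $(t,1),\dots,(t,i)$ we have $\langle u_{t,i},a\rangle=\partial a/X_{t,i}$, and moreover $\partial g_{t,i}=0$. It follows that the $u_t$ and the $g_v$, $v\in\Vo$, form an orthogonal basis, with
\[
\langle u_t,u_t\rangle=\frac1{X_t},\qquad
\langle g_{t,i},g_{t,i}\rangle=\frac1{x_{t,i}}+\frac1{X_{t,i-1}}=\frac{X_{t,i}}{x_{t,i}\,X_{t,i-1}}.
\]
The products $u_S\wedge g_B$ are then orthogonal for the induced inner product on $\La^{k+1}(V)$, in which $\langle\sigma,\sigma\rangle=1/x_\sigma$. Each of them involves sets of a single type. So they are still orthogonal for the inner product with $\langle\sigma,\sigma\rangle=1/\wt(\sigma)$, which we use from here on, and $u_S\wedge g_B$ has squared norm $N_B/\wt_B(S)$.

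Let $E_B$ be the span of the $u_S\wedge g_B$ for fixed $B$. For $\zeta\in\La([d])$, let $\tilde\zeta$ be obtained from $\zeta$ by substituting $u_t$ for each $e_t$. The spaces $E_B$ are pairwise orthogonal, and
\begin{equation}\label{eq:blockgram}
\text{the Gram determinant of }(\tilde\zeta\wedge g_B)_{\zeta\in\mathcal B_B}\text{ is }N_B^{c_B}\,G(\De_B).
\end{equation}

\emph{Replacing $b_B$ by $g_B$.} The vector $g_{t,i}-b_{t,i}$ is a combination of the $b_{t,j}$ with $2\le j<i$. So $g_B-b_B$ is a combination of elements $b_{B'}$, where $B'\neq B$ is obtained from $B$ by lowering labels within $\Vo$. Such a $B'$ can be reached by lowering one label at a time. Since $\De$ is multishifted, $\De_B\subseteq\De_{B'}$, and so $\cZ_B\subseteq\cZ_{B'}$. Consequently the elements $\zeta\wedge g_B$, $\zeta\in\mathcal B_B$, are obtained from the basis of Lemma~\ref{lem:integral} by a unitriangular matrix. Their Gram determinant is $G(\De)$.

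\emph{Replacing $e_t$ by $u_t$.} Put $\theta_{t,i}=x_{t,i}/X_{t,i}>0$. From $u_{t,i}=u_{t,i-1}+\theta_{t,i}\,g_{t,i}$ we get
\begin{equation}\label{eq:u}
u_t=e_t+\sum_{i\geq2}\theta_{t,i}\,g_{t,i}.
\end{equation}
Solving for $e_t$ shows that $\zeta\wedge g_B-\tilde\zeta\wedge g_B$ lies in $\bigoplus_{B'\supsetneq B}E_{B'}$.

List the sets $B$ by weakly decreasing size. Let $P_B$ be the sum of the spaces $\cZ_{B'}\wedge g_{B'}$, and $Q_B$ the sum of the spaces $E_{B'}$, over all $B'$ that precede $B$. Then $P_B\subseteq Q_B$ and $Q_B\perp E_B$. For $\zeta\in\mathcal B_B$, the component of $\zeta\wedge g_B$ orthogonal to $P_B$ is therefore
\[
\tilde\zeta\wedge g_B+\delta_B(\zeta),
\]
where $\delta_B(\zeta)\in Q_B$ is the component of $\zeta\wedge g_B-\tilde\zeta\wedge g_B$ orthogonal to $P_B$. By block Gram--Schmidt, $G(\De)$ is the product over $B$ of the Gram determinants of these components. For each $B$, their Gram matrix is the sum of the positive definite matrix in~\eqref{eq:blockgram} and the Gram matrix of the $\delta_B(\zeta)$. Adding a positive semidefinite matrix to a positive definite one increases the determinant, strictly unless the added matrix is zero. This proves the inequality. It also shows that equality holds if and only if
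\begin{equation}\label{eq:equality}
\tilde\zeta\wedge g_B-\zeta\wedge g_B\in P_B\qquad\text{for all $B$ and all $\zeta\in\cZ_B$}.
\end{equation}

\emph{The equality case.} Let $\iota_t$ be the contraction of $\La([d])$ with $\iota_t(e_t\wedge e_S)=e_S$ and $\iota_t(e_S)=0$ for $t\notin S$. By~\eqref{eq:u},
\[
\tilde\zeta\wedge g_B-\zeta\wedge g_B=\sum_{C}\pm\Bigl(\prod_{v\in C}\theta_v\Bigr)(\iota_C\zeta)\wedge g_{B\cup C}.
\]
Here $C$ runs over the nonempty subsets of $\Vo\setminus B$ whose vertices have distinct types, and $\iota_C$ is the product of the $\iota_t$ over those types. The sum $\sum_{B'}\La([d])\wedge g_{B'}$ is direct, and every $B\cup C$ precedes $B$. Thus~\eqref{eq:equality} says that $\iota_C\cZ_B\subseteq\cZ_{B\cup C}$ for all $B$ and $C$. By induction on $|C|$, this is equivalent to the same statement for $|C|=1$. Since $\iota_t$ anticommutes with $\partial$, the element $\iota_t\zeta$ is always killed by $\partial$. Its support consists of the sets $S\setminus\{t\}$ with $S$ in the support of $\zeta$ and $t\in S$. So the statement for $|C|=1$ is exactly saturation.
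\end{proof}

To obtain Theorem~\ref{thm:shifted}, apply Lemma~\ref{lem:gram} to $\De$ and to every $\De_B$, and use Lemmas~\ref{lem:integral} and~\ref{lem:orthogonal}. This gives
\[
\tau(\De)\geq\prod_B\Biggl(\tau(\De_B)\,N_B^{c_B}\prod_{S\in\De_B}\frac{\wt(\sigma(S,B))}{\wt_B(S)}\Biggr),
\]
with equality if and only if $\De$ is saturated. The last ratio equals $x_B\prod_{t\in S}x_{t,1}/X_t$, so the right side is that of~\eqref{eq:shifted}.

\section{Some applications}\label{sec:applications}

We draw five consequences of Corollary~\ref{cor:links}.
\begin{itemize}
\item Proposition~\ref{prop:types} counts trees whose faces have their types in a prescribed set. It extends the formulas of~\cite{Adin,ADKLM}, and is the analogue of the count of embedded trees in~\cite{BM}.
\item Proposition~\ref{prop:two} refines Kalai's formula by the number of faces of each type, when there are two types.
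\item Proposition~\ref{prop:random} describes the joint law of face types and vertex degrees in a random tree.
\item Proposition~\ref{prop:balanced} is a common extension of the formulas for shifted and color-shifted complexes~\cite{DKM,DKLM}.
\item Proposition~\ref{prop:cones} treats nested cones over arbitrary weighted complexes.
\end{itemize}

Let $P$ be a set of vectors $\al\in\NN^d$ with $|\al|=k+1$, and let $\De(P)$ be the family of all subsets of $V$ with type in $P$. For $B$ of type $\be$, the family $\De(P)_B$ is $K_\be=\{S\subseteq[d]:\be+S\in P\}$, with weights $w_{\be+S}\prod_{t\in S}X_t$. Put $a_t=\sum_{B\ni(t,2)}r_B$, so that $a_t=0$ if $n_t=1$.

\begin{prop}\label{prop:types}
For every $P$,
\begin{equation}\label{eq:types}
\tau(\De(P))=\prod_{t\in[d]}\Bigl(\frac{x_{t,1}\cdots x_{t,n_t}}{X_t}\Bigr)^{a_t}\prod_\be\tau(K_\be)^{m_\be}.
\end{equation}
\end{prop}

\begin{proof}
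The link of a ridge of type $\al$ consists of all vertices outside the ridge whose type $t$ satisfies $\al+\{t\}\in P$. So Corollary~\ref{cor:links} applies. We collect the factors of~\eqref{eq:shifted}, other than the $\tau(\De_B)$, that involve a given type $t$. If $n_t=1$, they equal $1$. Otherwise, the sums $a_t=\sum_{B\ni(t,i)}r_B$ and $a_t'=\sum_{B\ni(t,i)}c_B$ do not depend on $i\geq2$. The factors $x_B^{r_B}$ contribute $(x_{t,2}\cdots x_{t,n_t})^{a_t}$, and the ratios telescope to $(X_t/x_{t,1})^{a_t'}$. The exponent of $x_{t,1}/X_t$ in the last product is the number of faces containing $(t,1)$. By symmetry this is the number of faces containing $(t,2)$, namely $a_t+a_t'$.
\end{proof}

With $d=1$ and $w=1$ we get~\eqref{eq:kalai}. When $P$ is the set of $0/1$ vectors, each nonempty $K_\be$ is the complete family on the types $t$ with $\be_t=0$. Evaluating it by~\eqref{eq:kalai} gives the formulas of~\cite{Adin,ADKLM}.

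As a new example take Tur\'an's $3$-graph, for which $k=2$, $d=3$ and $P=\{111,210,021,102\}$, with unit weights. The vectors $\be=000$, $100$, $200$, $110$ give $\tau(K_\be)=n_1n_2n_3$, $n_1n_2^2n_3$, $n_2$, $n_1+n_3$ respectively. The other vectors with $|\be|\le2$ are cyclic shifts of these, and $a_t=n-2$ when $n_t\geq2$. Hence, with indices taken modulo $3$,
\[
\tau(\De(P))=\prod_{t=1}^3 n_{t+1}^{\binom{n_t}{2}}\,(n_t+n_{t+2})^{(n_t-1)(n_{t+1}-1)}.
\]

For two types, all the factors are linear.

\begin{prop}\label{prop:two}
Let $d=2$. For a $k$-dimensional hypertree $T$ on $V$, let $f_j(T)$ be the number of its faces with exactly $j$ vertices in $V_1$. Then
\begin{multline*}
\sum_T|H_{k-1}(T;\ZZ)|^2\prod_jw_j^{f_j(T)}\prod_{v\in V}x_v^{\deg(v)}\\
=\Bigl(\prod_{v\in V}x_v\Bigr)^{\binom{n-2}{k-1}}\prod_{j=0}^{k}w_j^{\binom{n_1-1}{j-1}\binom{n_2-1}{k-j}}
\bigl(w_{j+1}X_1+w_jX_2\bigr)^{\binom{n_1-1}{j}\binom{n_2-1}{k-j}}.
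\end{multline*}
\end{prop}

\begin{proof}
Apply~\eqref{eq:types} with all types allowed. For $\be=(j,k-j)$ we have $K_\be=\{\{1\},\{2\}\}$ and $\tau(K_\be)=w_{j+1}X_1+w_jX_2$. For $\be=(j-1,k-j)$ we have $K_\be=\{\{1,2\}\}$ and $\tau(K_\be)=w_jX_1X_2$. In these two cases $r_B=1$, and in all others $r_B=0$ and $\tau(K_\be)=1$. So $a_t=\binom{n-3}{k-1}+\binom{n-3}{k-2}=\binom{n-2}{k-1}$ if $n_t\geq2$. If $n_t=1$, the base of this exponent is $1$ and we may use the same value. Finally, there are $\binom{n-2}{k-1}$ sets $B$ of size $k-1$, so their factors $X_1X_2$ cancel the denominators in~\eqref{eq:types}.
\end{proof}

A \emph{random tree} of a weighted family is a spanning tree $T$ chosen with probability proportional to $h(T)^2\prod_{\sigma\in T}\wt(\sigma)$. For the complete family with unit weights, it is the determinantal hypertree; see~\cite{Lyons}. The number of faces of any one type is a sum of independent Bernoulli variables, by a general property of determinantal measures~\cite{HKPV}, and Vander Werf~\cite{VW} found the law of the link of a simplex. The next result gives the joint law over all types, together with the degrees.

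\begin{prop}\label{prop:random}
Let $T$ be a random tree of $\De(P)$, and let $f_\al$ be its number of faces of type $\al$.
\begin{enumerate}
\item For each $\be$, take $m_\be$ random trees of $K_\be$, all of them independent, and give each of their faces $S$ the type $\be+S$. Then $(f_\al)_\al$ has the same law as the vector that counts all these faces by type.
\item Conditionally on $(f_\al)_\al$, the vectors $(\deg(t,i)-a_t)_{i\in[n_t]}$, $t\in[d]$, are independent. The $t$-th one is multinomial, with $M_t=\sum_\al\al_tf_\al-n_ta_t$ trials and probabilities $x_{t,i}/X_t$.
\end{enumerate}
\end{prop}

\begin{proof}
Replace each $w_\al$ by $s_\al w_\al$ in~\eqref{eq:types}, and divide by the value at $s=1$. The left side becomes the probability generating function of $(f_\al)_\al$. The right side becomes the product of those of the small trees. This proves (1).

The coefficient of $\prod_\al w_\al^{f_\al}$ in~\eqref{eq:types} is $\prod_{t,i}x_{t,i}^{a_t}$ times a Laurent polynomial in $X_1,\dots,X_d$. By the definition of $\tau$, this coefficient is homogeneous of degree $\sum_\al\al_tf_\al$ in the variables of type $t$. So the Laurent polynomial is a constant multiple of $\prod_tX_t^{M_t}$. If the constant is nonzero, then $M_t\ge0$, because the coefficient is a polynomial. The multinomial theorem now gives (2).
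\end{proof}

In the last two applications, vertices of the same type are no longer interchangeable.

\begin{prop}\label{prop:balanced}
Let $\De$ be multishifted, and suppose that all its faces have the same type $\al$. Then, with $w_\al=1$,
\[
\tau(\De)=\prod_{\sigma\in\De,\ \sigma\not\subseteq\Vo}x_\sigma\ \times\prod_{\sigma\in\De,\ \sigma\subseteq\Vo}\ \prod_{(t,i)\in\sigma}\frac{X_{t,i}}{X_{t,i-1}}.
\]
\end{prop}

\begin{proof}
Every link lies in a single type, where it is an initial segment minus the ridge. So Corollary~\ref{cor:links} applies. Each $\De_B$ has at most one element $S$. If $S\neq\emptyset$, then $r_B=1$, $c_B=0$ and $\tau(\De_B)=\prod_{t\in S}X_t$, so the factor of $B$ in~\eqref{eq:shifted} is $x_{\sigma(S,B)}$. If $S=\emptyset$, then $B$ is a face, $r_B=0$, $c_B=1$ and $\tau(\De_B)=1$.
\end{proof}

The case $d=1$ is the vertex-weighted formula for shifted complexes~\cite{DKM}. The case $\al=(1,\dots,1)$ is the formula for the color-shifted complexes of Babson and Novik~\cite{BN}. It was conjectured by Aalipour and Duval and proved in~\cite{DKLM}, and for $d=2$ it is due to Ehrenborg and van Willigenburg~\cite{EW}. In~\cite{DKLM} the two cases are treated separately, by computing effective resistances.

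\begin{prop}\label{prop:cones}
Let $F_1\supseteq\dots\supseteq F_m$ be families of $k$-subsets of a set $U$, with arbitrary positive weights $w_\pi$, $\pi\in F_1$. Let $v_1,\dots,v_m$ be new vertices, and let $\De$ consist of the sets $\pi\cup\{v_i\}$ with $\pi\in F_i$, weighted by $w_\pi x_i$. Then
\[
\tau(\De)=\prod_{\pi\in F_1}(w_\pi x_1)\ \prod_{i=2}^m\tau(F_i)\,x_i^{|F_i|-c(F_i)}\Bigl(\frac{x_1+\dots+x_i}{x_1+\dots+x_{i-1}}\Bigr)^{c(F_i)}.
\]
\end{prop}

\begin{proof}
Make each element of $U$ a type of its own, with vertex weight $1$, and let $v_1,\dots,v_m$ form one more type. Every link is an initial segment of this last type or a subset of $U$, so Corollary~\ref{cor:links} applies. The family $\De_\emptyset$ is the cone over $F_1$. It has no cycles and no torsion, and it contributes the first product. For $i\ge2$ we have $\De_{\{v_i\}}=F_i$, and the other $\De_B$ are empty.
\end{proof}

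\section{Compositions}\label{sec:compositions}

We return to directed forests, and extend Theorem~\ref{thm:main} by letting each type carry an arbitrary weighted complex. Choose complex numbers $\xi(\pi,v)$ for all $t\in[d]$, $\pi\subseteq V_t$ and $v\in V_t\setminus\pi$. Let $D_t$ be the endomorphism of $\La(V_t)$ given by
\[
D_t(\pi)=\sum_{v\in V_t\setminus\pi}\xi(\pi,v)\,\partial(v\wedge\pi).
\]
Let $Y_t^j$ be the span of the $b_B$ with $B\subseteq V_t\cap\Vo$ and $|B|=j$. We have
\begin{equation}\label{eq:split}
\La^j(V_t)=Y_t^j\oplus(e_t\wedge Y_t^{j-1}),
\end{equation}
and $Y_t^j$ is the kernel of $\partial$ on this space. Hence $D_t$ preserves $Y_t^j$. Let $\Spec_{t,j}$ be the multiset of the $\binom{n_t-1}{j}$ eigenvalues of $D_t$ on $Y_t^j$.

\begin{theorem}\label{thm:composition}
For a ridge $\rho$ of type $\al$ and a vertex $v=(t,i)\notin\rho$, put
\[
q(\rho)=z_\al,\qquad p(\rho,v)=x_{\al,t,i}+s_{\al,t}\;\xi(\rho\cap V_t,v),
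\]
where the $s_{\al,t}$ are further variables. Summing over the directed forests of dimension $k$ on $V$, we have
\[
\sum_\varphi\eps(\varphi)\prod_{\rho\in R}q(\rho)\prod_{\rho\notin R}p(\rho,\varphi(\rho))
=\prod_\be\ \prod_{\lambda\in\Spec_{1,\be_1}\times\dots\times\Spec_{d,\be_d}}\Ga_\be(\lambda).
\]
Here $\be$ ranges as in Theorem~\ref{thm:main}, and $\Ga_\be(\lambda)$ is obtained from $\Ga_\be$ by replacing each $y_{\al,t}$ by $y_{\al,t}+s_{\al,t}\lambda_t$.
\end{theorem}

For $k=1$, the weights of the edges inside a type are unrestricted, and we get a composition formula of the kind proved in~\cite{KPP}. For $\xi=0$ we get~\eqref{eq:main}.

\begin{proof}
Define $A_t(\rho)=\sum_{v\in V_t\setminus\rho}\xi(\rho\cap V_t,v)\,v\wedge\rho$. Then $A_t(a\wedge a')=A_t(a)\wedge a'$ for $a\in\La(V_t)$ and $a'\in\La(V\setminus V_t)$, and $\partial A_t=D_t$ on $\La(V_t)$. By Lemma~\ref{lem:det}, the left side is the determinant of the operator $L'$ that acts on combinations of ridges of type $\al$ as $L+\sum_ts_{\al,t}\,\partial A_t$, with $L$ as in Lemma~\ref{lem:blocks}.

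Choose a basis of each $Y_t^j$ in which $D_t$ is triangular. The elements $e_S\wedge\eta$, where $\eta=\eta_1\wedge\dots\wedge\eta_d$ and $\eta_t$ is a basis vector of $Y_t^{\be_t}$, form a basis of $\La(V)$. Call $|\be|$ the \emph{level} of such an element. The map $\partial$ preserves the level.

If $t\in S$, then $A_t(e_t\wedge\eta_t)$ lies in $\La^{\be_t+2}(V_t)$. By~\eqref{eq:split}, all the terms of $A_t(e_S\wedge\eta)$ then have level above $|\be|$. If $t\notin S$, write $A_t\eta_t=e_t\wedge\eta'+\eta''$ with $\eta'\in Y_t^{\be_t}$ and $\eta''\in Y_t^{\be_t+1}$. Applying $\partial$ gives $\eta'=D_t\eta_t$. Together with the computation in Lemma~\ref{lem:blocks}, this shows that, modulo terms of higher level,
\[
L'(e_S\wedge\eta)\equiv z_{\be+S}\,e_S\wedge\eta+\sum_{t\notin S}\partial(e_t\wedge e_S)\wedge\bigl(y_{\be+S,t}+s_{\be+S,t}D_t\bigr)\eta,
\]
where $D_t$ acts on the factor $\eta_t$. So $L'$ is block triangular, with one block for each $\eta$. If $\lambda_t$ is the diagonal entry of $D_t$ at $\eta_t$, this block is~\eqref{eq:Lbeta} with $y_{\al,t}+s_{\al,t}\lambda_t$ in place of $y_{\al,t}$. Its determinant is $\Ga_\be(\lambda)$.
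\end{proof}

\end{document}
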